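\documentclass[12pt,a4paper]{amsart}

\usepackage[top=3cm,left=3cm,right=3cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\Y{\mathcal{Y}}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\tP{\widetilde{P}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\add{\operatorname{add}}
\def\per{\operatorname{per}}
\def\mod{\operatorname{mod}}
\def\op{^{\operatorname{op}}}

\title[Derived equivalences and maximal rigid objects]{Derived equivalences
between endomorphism rings of maximal rigid objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

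\begin{document}

\begin{abstract}
Consider an algebra which is derived equivalent to the endomorphism ring of a
maximal rigid object in an algebraic 2-Calabi-Yau category. We show that it is
such an endomorphism ring, for the same category, if and only if its Gorenstein
dimension is at most one. In particular, derived equivalent cluster-tilted
algebras have mutation equivalent quivers. We then complete the derived
equivalence classification of cluster-tilted algebras of type $D$, which was
left open by Bastian, Holm and Ladkani.
\end{abstract}

\maketitle

\section*{Introduction}

Cluster-tilted algebras are the endomorphism rings of cluster-tilting objects
in the cluster categories of \cite{bmrrt}. Two such algebras coming from the
same cluster category need not be derived equivalent, and it is a basic problem
to decide when they are. This was done for type $A$ in \cite{bv}, for type
$\tilde{A}$ in \cite{ba} and for type $E$ in \cite{bhl1}.

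Among the representation-finite types, this leaves type $D$. Bastian, Holm and
Ladkani \cite{bhl2} reduced every cluster-tilted algebra of type $D_n$ to a
standard form, and separated many of these forms by numerical invariants. This
gives the classification for $n\leq 14$. For one infinite family, in which the
parameter is a cyclic sequence of pairs of integers, they left open whether
different standard forms can be derived equivalent. They also asked whether
every cluster-tilted algebra of type $D$ is derived equivalent to its opposite.
We will show that the standard forms are pairwise inequivalent, and that the
second question has a negative answer for all $n\geq 15$.

A related work is Vatne's study \cite{v1} of maximal rigid objects in
cluster tubes. These objects are not cluster-tilting, but their endomorphism
rings still have Gorenstein dimension at most one, as cluster-tilted algebras
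do by \cite{kr}. Vatne reads this off from the shape of the algebra: a wing of
the tube gives a gentle algebra of type $A$, and a loop is attached at its
connecting vertex. The bound was extended to all maximal rigid objects in
\cite{zz}. We use this general bound, and a similar decomposition in type $D$.

First we prove a converse to the bound. Within a derived equivalence class
which contains the endomorphism ring of a maximal rigid object of an algebraic
2-Calabi-Yau category, the algebras of Gorenstein dimension at most one are all
endomorphism rings of maximal rigid objects of that category. No finiteness
assumption is needed. For cluster-tilted algebras of types $A$ and $\tilde{A}$,
such a characterisation was obtained by Bobi\'nski and Buan \cite{bb} from the
classification of gentle algebras. August \cite{au} proved it for certain
categories with $[2]\simeq \operatorname{id}$ and finitely many maximal rigid
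objects, where the algebras are symmetric. Derived equivalences arising from
mutations were studied in \cite{la,mi}. Our proof is a lifting argument in the
spirit of \cite{ri}, and the condition we impose on tilting complexes is related
to the $d$-silting objects of \cite{hi}.

In finite type, this result allows us to connect any two derived equivalent
cluster-tilted algebras by minimal two-term tilting complexes, without leaving
the class of cluster-tilted algebras. The argument is modelled on the one for
self-injective algebras in \cite{am}. The undecided algebras of type $D$ consist
of wings attached to a central cycle, and we can analyse these minimal steps
directly on the quiver.

Section \ref{sec:prelim} collects what we need about maximal rigid objects and
tilting complexes. The converse to the Gorenstein bound is proved in Section
\ref{sec:endo}. In Section \ref{sec:steps} we introduce the minimal steps, and
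in Section \ref{sec:D} we treat type $D$.

We work over an algebraically closed field $k$, and $D=\Hom_k(-,k)$. Algebras
are basic and finite-dimensional unless they are called dg algebras. Modules
are right modules, paths are read from left to right, and all tensor products
are derived. The simple, projective and injective modules at a vertex $v$ are
$S_v$, $P_v$ and $I_v$. The cocone of a map is its cone shifted by $[-1]$.

\section{Maximal rigid objects and tilting complexes} \label{sec:prelim}

Let $\C$ be a Hom-finite Krull-Schmidt triangulated category. We assume that
$\C$ is \emph{algebraic}, so that it is the homotopy category of a
pretriangulated dg category. We also assume that it is \emph{2-Calabi-Yau}, so
that there are bifunctorial isomorphisms
$\Hom_{\C}(X,Y)\simeq D\Hom_{\C}(Y,X[2])$. Cluster categories of acyclic quivers
\cite{bmrrt,ke} and cluster tubes are examples.

An object $T$ is \emph{rigid} if $\Hom_{\C}(T,T[1])=0$. It is \emph{maximal
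rigid} if moreover $T\oplus X$ is rigid only for $X\in \add T$. We write $|X|$
for the number of non-isomorphic indecomposable summands of $X$. The following
facts can be found in \cite{zz}; for (ii), see also \cite{czz}.

\begin{prop} \label{prop:zz}
Let $T$ be maximal rigid and $X$ rigid in $\C$.
\begin{itemize}
\item[(i)] There is a triangle $T_1\to T_0\to X\to T_1[1]$ with $T_0,T_1\in
  \add T$.
\item[(ii)] We have $|X|\leq |T|$. In particular, $X$ is maximal rigid if
  $|X|=|T|$.
\item[(iii)] If $T$ is cluster-tilting, then so is every maximal rigid object.
\end{itemize}
\end{prop}

Fix a basic maximal rigid object $T$ and put $\La=\End_{\C}(T)$. The
Calabi-Yau property gives $\Hom_{\C}(T,T[2])\simeq D\La$ as bimodules. Since $T$
is rigid, the triangle in (i) for $X=T[2]$ gives an exact sequence
\begin{equation} \label{eq:gor}
0\to \Hom_{\C}(T,T_1)\to \Hom_{\C}(T,T_0)\to D\La \to 0.
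\end{equation}
For any algebra $\La$, if $D\La$ has projective dimension at most one, then it
is a tilting module, and so $\La$ has injective dimension at most one. We then
say that $\La$ has \emph{Gorenstein dimension at most one}. In this case
$\nu=-\otimes_{\La}D\La$ is an autoequivalence of $D^b(\mod \La)$. It restricts
to a Serre functor on the category $\per \La$ of perfect complexes. We put
\[
\theta=\nu^{-1}[1].
\]

A complex $P$ in $\per \La$ is \emph{silting} if it generates $\per \La$ as a
thick subcategory and $\Hom(P,P[j])=0$ for $j>0$. It is \emph{tilting} if this
vanishing also holds for $j<0$. We take silting complexes to be basic, and
identify isomorphic ones. By \cite{ai} they are partially ordered by
\[
P\geq Q \quad \Longleftrightarrow \quad \Hom(P,Q[j])=0 \textrm{ for all } j>0.
\]
If $P\geq Q$, then $Q$ lies in the extension closure of the $\add P[j]$ with
$j\geq 0$. Also, if $P$ is silting and $P\oplus X$ has no self-extensions of
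positive degree, then $X\in \add P$. The last fact gives the following:

\begin{lem} \label{lem:convex}
If $P\geq Q\geq P'$ are silting complexes, then every common summand of $P$ and
$P'$ is a summand of $Q$.
\end{lem}

We call a silting complex $P$ \emph{admissible} if $P\geq \nu P$ and $P\geq
\theta P$. This notion depends only on the triangulated category $\per \La$. It
is preserved by $\nu$, by $\theta$ and by shifts.

\begin{lem} \label{lem:admissible}
A silting complex $P$ is admissible if and only if it is tilting and $\End(P)$
has Gorenstein dimension at most one.
\end{lem}

\begin{proof}
We have $\Hom(P,\nu P[j])\simeq D\Hom(P,P[-j])$, so $P\geq \nu P$ if and only if
$P$ is tilting. Assume this, and let $\La'=\End(P)$. The equivalence $\per
\La\simeq \per \La'$ sends $\nu P$ to $D\La'$, which therefore has finite
projective dimension. This dimension is the largest $d$ with
$\Ext^d_{\La'}(D\La',\La')\neq 0$. The claim now follows from
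$\Hom(P,\theta P[j])\simeq \Ext^{j+1}_{\La'}(D\La',\La')$.
\end{proof}

\section{Endomorphism rings of admissible complexes} \label{sec:endo}

We keep the notation of Section \ref{sec:prelim}. The main result of this
section is the following.

\begin{theorem} \label{theorem:endo}
Let $T$ be a basic maximal rigid object in $\C$, and let $\La'$ be an algebra
which is derived equivalent to $\La=\End_{\C}(T)$. Then the following are
equivalent.
\begin{itemize}
\item[(a)] $\La'$ has Gorenstein dimension at most one.
\item[(b)] $\La'\simeq \End_{\C}(T')$ for a maximal rigid object $T'$ in $\C$.
\end{itemize}
\end{theorem}

The object $T'$ will be constructed by lifting an admissible complex to a dg
algebra which maps both to $\La$ and to the dg endomorphism algebra of $T$. This
takes three lemmas.

Let $\A$ be the dg endomorphism algebra of $T$, chosen so that the
indecomposable summands of $T$ give orthogonal idempotents $e_i$ in $\A$. Then
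$H^j\A=\Hom_{\C}(T,T[j])$, and $\RHom(T,-)$ is an equivalence from the thick
subcategory generated by $T$ to $\per \A$. Consider the truncations
\[
\Ga=\tau^{\leq 0}\A \quad \subseteq \quad J=\tau^{\leq 2}\A.
\]
Here $\Ga$ is a dg subalgebra with $H^0\Ga=\La$, and $J$ is a dg $\Ga$-bimodule.
Since $H^1\A=0$, there is a triangle of $\Ga$-bimodules
\begin{equation} \label{eq:J}
\Ga \to J\to D\La[-2]\to \Ga[1].
\end{equation}
Let $\Phi=-\otimes_{\Ga}\La$, and let $R$ be its right adjoint, the restriction
along $\Ga\to \La$.

If $X$ is a dg $\Ga$-module with no cohomology above degree $b$, then the same
holds for $\Phi X$, and $H^bX=H^b\Phi X$. For $X$ in $\per \Ga$, we can build a
resolution by repeatedly killing the top cohomology with a projective cover.
The functor $\Phi$ turns this into the construction of the minimal projective
resolution of $\Phi X$, so the process stops. Thus $X$ has a \emph{minimal
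model}. As a graded module, this is a finite sum of modules $e_i\Ga[-j]$, and
$\Phi$ sends it to the minimal complex of projectives representing $\Phi X$. We
call the integers $j$ which occur the degrees of the \emph{generators} of $X$.

\begin{lem} \label{lem:J}
\quad
\begin{itemize}
\item[(i)] $J$ is perfect as a right $\Ga$-module, and $R$ sends $\per \La$ to
  $\per \Ga$.
\item[(ii)] The natural maps $J\otimes_{\Ga}\La\to D\La[-2]$ and
  $\A\to J\otimes_{\Ga}\A$ are quasi-isomorphisms.
\item[(iii)] For $Q$ in $\per \La$, the cocone of the counit $\Phi RQ\to Q$ is
  isomorphic to $\nu^{-1}Q[3]$.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{(i):} Apply $\RHom(T,-)$ to the triangle $T_1\to T_0\to T[2]\to T_1[1]$.
The second map becomes surjective on $H^0$. So truncating by $\tau^{\leq 0}$
gives a triangle
\[
Q_1\to Q_0\to J[2]\to Q_1[1]
\]
of right $\Ga$-modules with $Q_0,Q_1\in \add \Ga$, together with a morphism to
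the untruncated triangle. Hence $J$ is perfect, and by \eqref{eq:J} so is
$R(D\La)$. The second claim follows, since $D\La$ generates $\per \La$.

\textbf{(ii):} The complex $\Phi J[2]$ is the cone of the first map in
\eqref{eq:gor}, so its only cohomology is $H^0(J[2])=D\La$. This proves the
first claim. The maps $Q_i\otimes_{\Ga}\A\to \RHom(T,T_i)$ are
quasi-isomorphisms, and hence so is the multiplication $J\otimes_{\Ga}\A\to \A$.
The map $\A\to J\otimes_{\Ga}\A$ is a right inverse of it.

\textbf{(iii):} Let $K$ be the cocone of the map
$\varepsilon:D\La\otimes_{\Ga}\La\to D\La$ of complexes of $\La$-bimodules. From
\eqref{eq:J} we get a triangle of $\Ga$-$\La$-bimodules
\[
\La[2]\to J\otimes_{\Ga}\La[2]\to D\La\otimes_{\Ga}\La\to \La[3].
\]
By (ii), the second map followed by $\varepsilon$ is an isomorphism. Therefore
$K\simeq \La[3]$ as a $\Ga$-$\La$-bimodule. So $K$ has cohomology only in degree
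$-3$, where it is the bimodule $\La$. It follows that $K\simeq \La[3]$ also as a
complex of $\La$-bimodules. Now apply $\nu^{-1}Q\otimes_{\La}-$ to $\varepsilon$.
\end{proof}

For the next two lemmas, let $P$ be an admissible complex, represented by a
minimal complex with terms in degrees $a,\ldots,b$. For $n\geq 0$ put
\[
P^{(n)}=\theta^nP[n]=\nu^{-n}P[2n].
\]
Since $P\geq \theta P\geq \theta^2P\geq \cdots$, the complex $P^{(n)}$ has no
cohomology above degree $b-n$, and
\begin{equation} \label{eq:vanish}
\Hom(P,P^{(n)}[j])=0 \quad \textrm{for } j>-n.
\end{equation}

\begin{lem} \label{lem:lift}
There is an object $\tP$ in $\per \Ga$ with $\Phi \tP\simeq P$, such that $\Phi$
induces isomorphisms $\Hom(\tP,\tP[j])\simeq \Hom(P,P[j])$ for all $j\geq 0$.
\end{lem}

\begin{proof}
We first construct maps $\cdots \to X_3\to X_2\to X_1=RP$ in $\per \Ga$ such
that
\begin{itemize}
\item[-] the cocone of $X_{n+1}\to X_n$ is $RP^{(n)}$;
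\item[-] the map $f_n:\Phi X_n\to P$ adjoint to $X_n\to RP$ has cocone
  $P^{(n)}[1]$.
\end{itemize}
For $n=1$, the second property is Lemma \ref{lem:J}~(iii). Suppose that it holds
for $n$. By \eqref{eq:vanish}, the triangle $P^{(n)}[1]\to \Phi X_n\to P\to
P^{(n)}[2]$ splits. Choose a retraction $r:\Phi X_n\to P^{(n)}[1]$, and let
$X_{n+1}$ be the cocone of its adjoint $r':X_n\to RP^{(n)}[1]$.

The map $r$ is $\Phi r'$ followed by the counit. The cocone of $r$ is identified
with $P$ by $f_n$, and the cocone of the counit is
$\nu^{-1}P^{(n)}[4]=P^{(n+1)}[2]$. So the octahedral axiom gives a triangle
\[
\Phi X_{n+1}\xrightarrow{f_{n+1}} P\to P^{(n+1)}[2]\to \Phi X_{n+1}[1],
\]
which completes the construction.

Now fix $n>b-a+2$. Since $\Phi X_n\simeq P\oplus P^{(n)}[1]$, the generators of
the minimal model of $X_n$ fall into two groups. Those coming from $P$ have
degrees in $[a,b]$, and the others have degrees less than $a-2$. As $\Ga$ is
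concentrated in non-positive degrees, the first group spans a dg submodule
$\tP$, and $f_n$ restricts to an isomorphism $\Phi \tP\to P$.

The quotient $X_n/\tP$ lives in degrees less than $a-2$. Therefore
$\Hom(\tP,\tP[j])\simeq \Hom(\tP,X_n[j])$ for $j\geq 0$. Moreover, by
\eqref{eq:vanish},
\[
\Hom(\tP,RP^{(i)}[j])\simeq \Hom(P,P^{(i)}[j])=0
\quad \textrm{for } i\geq 1 \textrm{ and } j\geq 0.
\]
Descending from $X_n$ to $X_1$, we find for $j\geq 0$ that
\[
\Hom(\tP,\tP[j])\simeq \Hom(\tP,RP[j])\simeq \Hom(P,P[j]).
\]
This isomorphism is the map induced by $\Phi$.
\end{proof}

\begin{lem} \label{lem:localise}
For $j\leq 1$, the functor $-\otimes_{\Ga}\A$ induces an isomorphism
\[
\Hom_{\Ga}(\tP,\tP[j])\simeq
\Hom_{\A}(\tP\otimes_{\Ga}\A,\tP\otimes_{\Ga}\A[j]).
\]
\end{lem}

\begin{proof}
Put $Y_0=\tP$ and $Y_n=Y_{n-1}\otimes_{\Ga}J$. By Lemma \ref{lem:J}, each $Y_n$
is perfect and $\Phi Y_n\simeq \nu^nP[-2n]$. By \eqref{eq:J}, the natural map
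$Y_{n-1}\to Y_n$ has cone $R(\nu^nP[-2n])$. For $n\geq 1$ and $j\leq 1$, Serre
duality and \eqref{eq:vanish} give
\[
\Hom(P,\nu^nP[j-2n])\simeq D\Hom(P,P^{(n-1)}[2-j])=0.
\]
Hence $\Hom(\tP,\tP[j])\simeq \Hom(\tP,Y_n[j])$ for all $n$ and all $j\leq 1$.

Since $D\La$ has projective dimension at most one, the minimal complex for
$\nu^nP[-2n]$ has no terms below degree $a+n$. So the generators of $Y_n$ have
degrees at least $a+n$. The cone $Y_n\otimes_{\Ga}(\A/\Ga)$ of the map
$Y_n\to Y_n\otimes_{\Ga}\A$ then has no cohomology below degree $a+n$. For fixed
$j$ and large $n$, it follows that
\[
\Hom(\tP,Y_n[j])\simeq \Hom(\tP,Y_n\otimes_{\Ga}\A[j]).
\]
Finally, $\tP\otimes_{\Ga}\A\to Y_n\otimes_{\Ga}\A$ is an isomorphism by Lemma
\ref{lem:J}~(ii). The claim follows by adjunction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:endo}]
We saw in \eqref{eq:gor} that (b) implies (a). Assume (a). By Rickard's theorem,
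$\La'\simeq \End(P)$ for a tilting complex $P$ over $\La$, and $P$ is admissible
by Lemma \ref{lem:admissible}. Let $T'$ be the object of $\C$ corresponding to
$\tP\otimes_{\Ga}\A$. By Lemmas \ref{lem:lift} and \ref{lem:localise}, $T'$ is
rigid and $\End_{\C}(T')\simeq \La'$. Derived equivalent algebras have the same
number of simple modules, so $|T'|=|T|$. Hence $T'$ is maximal rigid by
Proposition \ref{prop:zz}.
\end{proof}

\begin{rem} \label{rem:twoterm}
Suppose that $P$ has terms only in degrees $-1$ and $0$. Then its differential
is induced by a map in $\add T$, and $T'$ is the cone of this map. So when $T$ is
cluster-tilting, $T'$ is the object assigned to $P$ by the bijection in
\cite{air} between two-term silting complexes and cluster-tilting objects. This
bijection commutes with mutation.
\end{rem}

\begin{cor} \label{cor:clustertilted}
Let $\La$ be a cluster-tilted algebra. An algebra which is derived equivalent to
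$\La$ is cluster-tilted if and only if it has Gorenstein dimension at most one.
In that case it arises from the same cluster category as $\La$, and its quiver
is mutation equivalent to the quiver of $\La$.
\end{cor}

\begin{proof}
All but the last claim follows from Theorem \ref{theorem:endo}, Proposition
\ref{prop:zz}~(iii) and \eqref{eq:gor}. Any two basic cluster-tilting objects in
a cluster category are connected by mutations \cite{bmrrt}, and these induce
mutations of quivers \cite{bmr1}.
\end{proof}

\section{Steps between admissible complexes} \label{sec:steps}

From now on, $\La$ is a cluster-tilted algebra of Dynkin type, so it is
representation-finite. By Corollary \ref{cor:clustertilted}, the endomorphism
ring of any admissible complex is again such an algebra. We may therefore let
any admissible complex play the role of $\La$.

We recall some facts from \cite{air,ky}. For a silting complex $P$, let
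\[
\Y_P=\{ Y\in D^b(\mod \La) \mid \Hom(P,Y[j])=0 \textrm{ for all } j\leq 0\}.
\]
Then $P\geq Q$ if and only if $\Y_P\subseteq \Y_Q$. So $P$ is admissible if and
only if $\Y_P$ is stable under $\nu^{-1}$ and $\theta^{-1}$. Write $\D^{\geq j}$
for the complexes with no cohomology below degree $j$, so that
$\Y_{\La}=\D^{\geq 1}$.

A silting complex $V$ is \emph{two-term} if $\La\geq V\geq \La[1]$. Since $\La$
is representation-finite, the assignment
\[
V\mapsto \F_V=\{ M\in \mod \La \mid \Hom(H^0V,M)=0\}
\]
is an order-reversing bijection from the two-term silting complexes to the
torsion-free classes. Under this bijection, mutations correspond to covering
relations. We have $\Y_V=\{Y\in \D^{\geq 0}\mid H^0Y\in \F_V\}$, and for each
vertex $v$,
\begin{equation} \label{eq:summands}
P_v\in \add V \iff \Hom(P_v,\F_V)=0, \qquad
P_v[1]\in \add V\iff I_v\in \F_V.
\end{equation}

The functors $\nu^{-1}$ and $\theta^{-1}=\nu[-1]$ preserve $\D^{\geq 0}$. On
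$H^0$ they induce the left exact functors
\[
N=\Hom_{\La}(D\La,-) \qquad \textrm{and} \qquad E=D\Ext^1_{\La}(-,\La)
\]
on $\mod \La$. Since $\nu^{-1}\theta^{-1}=[-1]$, we have
\begin{equation} \label{eq:NE}
NE=0=EN.
\end{equation}
Call a torsion-free class \emph{closed} if it is stable under $N$ and $E$. The
description of $\Y_V$ gives the following:

\begin{lem} \label{lem:closed}
A two-term silting complex $V$ is admissible if and only if $\F_V$ is closed. The
admissible complexes $\nu \La$ and $\theta \La$ correspond to the classes
$\ker N$ and $\ker E$, respectively.
\end{lem}

A \emph{step} is a pair $U>V$ of admissible complexes such that $V\geq U[1]$ and
no admissible complex lies strictly between $U$ and $V$. Thus the steps $\La>V$
correspond to the minimal non-zero closed classes.

\begin{prop} \label{prop:chain}
If $U\geq U'$ are admissible, then there is a finite chain of steps from $U$ to
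$U'$.
\end{prop}

\begin{proof}
We may assume that $U=\La$. Choose $l\geq 1$ with $U'\geq \La[l]$, and use
induction on $l$. If $l=1$, take a maximal chain of admissible complexes between
$\La$ and $U'$. It is finite, since there are finitely many torsion-free classes.

If $l\geq 2$, let $V$ be the two-term silting complex whose torsion-free class
consists of the modules $M$ with $\Hom(H^0U',M)=0$. Then
\[
\Y_V=\Y_{U'}\cap \D^{\geq 0}.
\]
This class is stable under $\nu^{-1}$ and $\theta^{-1}$, so $V$ is admissible.
Moreover,
\[
\Y_V\subseteq \Y_{U'}\subseteq \Y_{U'}[l-1]\cap \D^{\geq 1-l}=\Y_{V[l-1]},
\]
which means that $V\geq U'\geq V[l-1]$. The case $l=1$ connects $\La$ to $V$, and
the induction hypothesis connects $V$ to $U'$.
\end{proof}

We call a step $U>V$ a \emph{$\nu$-step} if $V\geq \nu U$, and a
\emph{$\theta$-step} if $V\geq \theta U$. Write $(-)^*$ for the duality
$\RHom_{\La}(-,\La)$ from $\per \La$ to $\per \La\op$.

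\begin{lem} \label{lem:types}
\quad
\begin{itemize}
\item[(i)] Every step is a $\nu$-step or a $\theta$-step.
\item[(ii)] Let $\phi$ be $\nu$ or $\theta$. If $U>V$ is a step with
  $\La\geq U>V\geq \phi\La$, then $V^*>U^*$ is a $\phi$-step.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{(i):} Let $\F$ be a minimal non-zero closed class. If $\F$ is not
contained in $\ker E$, then the closed class $\F\cap \ker N$ is non-zero by
\eqref{eq:NE}. So in that case $\F\subseteq \ker N$.

\textbf{(ii):} The duality reverses the order, and it interchanges each of $\nu$,
$\theta$ and $[1]$ with its inverse. So it preserves admissibility, and $V^*>U^*$
is a step. From $V\geq \phi\La\geq \phi U$ we get $U^*\geq \phi V^*$.
\end{proof}

\section{On cluster-tilted algebras of type $D$} \label{sec:D}

The quivers of cluster-tilted algebras of type $D_n$ were divided into types
I--IV in \cite{v2}. They arise from triangulations of a disc with one puncture
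and $n$ marked points on the boundary \cite{sc}, and each algebra is determined
by its quiver \cite{bmr2}. We will be concerned with type IV, where $m\geq 3$
arcs end at the puncture. The vertices of the quiver are the arcs, and the arrows
are the angles between two arcs in a triangle.

The arcs at the puncture are the \emph{central} vertices. We number them modulo
$m$ so that there are arrows $\alpha_i:i\to i+1$, and we number the boundary
points in the same direction. The third side of the triangle containing
$\alpha_i$ is either a boundary segment or an arc $c_i$. In the first case we put
$\sigma_i=0$. In the second case we put $\sigma_i=1$, and there is a \emph{spike}
\[
i+1\xrightarrow{\beta_i} c_i\xrightarrow{\gamma_i} i
\]
with \emph{apex} $c_i$. The full subquiver on $c_i$ and the arcs which it cuts
off is the \emph{wing} at $c_i$. As in \cite{v1}, it is the quiver of a
cluster-tilted algebra of type $A$, with $c_i$ as a connecting vertex. An arrow
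in a wing is \emph{free} if it is not on a 3-cycle.

Assume that there is at least one spike. The arrows $\alpha_i$ between one spike
and the next form a \emph{gap}, which may have length zero. A gap of positive
even length is a \emph{wall}, and the algebra is \emph{walled} if it has a wall.
The walls cut the central cycle into \emph{blocks}. To each block we assign the
pair $(s,t)$, where
\begin{align*}
s&=\#\{\textrm{free arrows in its wings}\}+\#\{\textrm{gaps of odd length in it}\},\\
t&=\#\{\textrm{3-cycles in its wings}\}.
\end{align*}
The \emph{profile} of a walled algebra is the sequence of these pairs, read in
the direction of the central cycle and taken up to rotation.

The profile depends only on the quiver. Indeed, if $m\geq 4$, the central cycle
is the only chordless cycle of length greater than three. If $m=3$, there is one
spike, and $(s,t)$ is found by counting the 3-cycles of the quiver and the arrows
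outside them. Note also that the opposite of a walled algebra is walled, with the
reversed profile.

\begin{theorem} \label{theorem:profile}
Let $\La$ be a walled algebra, and let $\La'$ be an algebra of Gorenstein
dimension at most one which is derived equivalent to $\La$. Then $\La'$ is walled
and has the same profile as $\La$.
\end{theorem}

For the proof we need to understand the steps starting at a walled algebra $\La$.
We begin by describing a basis for $\La$.

Let $\rho_i$ be the path of length $m-1$ on the central cycle which omits
$\alpha_i$. By \cite{bmr2}, the defining relations of $\La$ are
\[
\rho_i=0 \ \textrm{ if } \sigma_i=0, \qquad
\rho_i=\beta_i\gamma_i \ \textrm{ and } \ \alpha_i\beta_i=0=\gamma_i\alpha_i
\ \textrm{ if } \sigma_i=1,
\]
together with the paths of length two on the 3-cycles in the wings. The angles at
a boundary point $p$ form a path, the \emph{fan} at $p$. Its last vertex is a
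side of the triangle containing the boundary segment $[p-1,p]$. The relations
show that $\La$ has a basis consisting of
\begin{itemize}
\item[-] the trivial paths and the non-trivial subpaths of fans;
\item[-] the paths of length $1,\ldots,m-2$ on the central cycle;
\item[-] the paths $\rho_i$ with $\sigma_i=1$, which are annihilated by all
  arrows on both sides.
\end{itemize}
Let $\pi_i$ be the central path of length $m-2$ from $i$ to $i-2$. Then
\[
\alpha_{i-1}\pi_i=\rho_{i-2} \qquad \textrm{and} \qquad
\pi_i\alpha_{i-2}=\rho_{i-1}.
\]
If $\sigma_{i-1}=\sigma_{i-2}=0$, then $P_i\simeq I_{i-2}$, and this module is
uniserial with composition factors at $i,i+1,\ldots,i-2$.

A non-central vertex $v$ lies in two triangles, which we call its \emph{sides}.
For $j=1,2$, the $j$th side contributes at most one arrow $b_j$ ending in $v$ and
at most one arrow $a_j$ starting in $v$. We say that the side is \emph{empty},
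\emph{incoming}, \emph{outgoing} or \emph{cyclic} if it contributes neither
arrow, only $b_j$, only $a_j$ or both, respectively. In formulas, a missing arrow
is read as zero.

The following operations will be called \emph{local moves}. They are among the
good mutations and good double mutations of \cite{bhl2}.
\begin{itemize}
\item[(L1)] Mutation at a vertex in a wing, other than the apex, which has no
  outgoing side, and which has either an incoming side or two cyclic sides.
\item[(L2)] Mutation at $c_i$, where $\sigma_{i+1}=1$ and $c_i$ has an incoming
  side.
\item[(L3)] Mutation at $c_i$, where $\sigma_{i+1}=1$, $\sigma_{i-1}=0$ and $c_i$
  has an empty side.
\item[(L4)] Mutation at $i$, where $\alpha_{i-1}$ forms a gap of length one.
\item[(L5)] Mutation at $i$, where $\alpha_{i-1}$ is the first arrow in a gap of
  length at least three.
\item[(L6)] Mutation at $c_i$ and then at $i+1$, where $\sigma_{i+1}=1$ and both
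  sides of $c_i$ are cyclic.
\end{itemize}
A step $\La>V$ is \emph{local} if $V$ is obtained from $\La$ by the mutations of
a local move. By Remark \ref{rem:twoterm}, the quiver of $\End(V)$ is then
obtained by the same mutations.

\begin{lem} \label{lem:local}
A local move takes a walled algebra to a walled algebra with the same profile.
Central vertices which are not mutated remain central. If all gaps have length
two, then only (L1) can occur, and it does not affect the central cycle or the
spikes.
\end{lem}

\begin{proof}
We carry out the mutations. The move (L1) changes one wing, and preserves its
numbers of free arrows and 3-cycles.

The move (L2) removes one free arrow from the wing at $c_i$, and changes the
length of the following gap from 0 to 1. The move (L4) changes the length of a
gap from 1 to 0, and adds one free arrow to the following wing.

The move (L3) replaces a gap of length $g\geq 1$, a spike with a one-vertex wing
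and a gap of length 0 by a single gap of length $g+2$. The move (L5) replaces a
gap of length $g\geq 3$ by a gap of length 0, a spike with a one-vertex wing and
a gap of length $g-2$.

In (L6), let $c_i\to x\to y\to c_i$ be the 3-cycle at $c_i$ in its wing. The
result again has two adjacent spikes. The wing of the first is the part of the
old wing attached at $y$. The wing of the second has a 3-cycle at its apex, to
which the part at $x$ and the old wing at $c_{i+1}$ are attached.

In each case the first two claims follow. For the last one, note that
(L2)--(L6) all require a gap of length different from two.
\end{proof}

In the next two lemmas we evaluate $N$ and $E$ on simple modules.

\begin{lem} \label{lem:N}
\quad
\begin{itemize}
\item[(i)] Let $i$ be central. If $\sigma_{i-1}=1$, then
  $S_{i-1}\subseteq N(S_i)$. If $\sigma_{i-1}=\sigma_{i-2}=0$, then
  $N(S_i)=S_{i-2}$. In the remaining case, $N(S_i)=0$.
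\item[(ii)] Let $v$ be non-central. If no arrow ends in $v$, then $N(S_v)=P_v$.
  If two arrows end in $v$, then $N(S_v)=0$. If $b_1$ is the only arrow ending in
  $v$, then $N(S_v)=a_1\La$ when $v$ is not an apex, and
  $N(S_v)=\gamma_i\beta_{i-1}\La$ when $v=c_i$.
\end{itemize}
\end{lem}

\begin{proof}
For any left submodule $L$ of $\La e_v$, duality gives
\begin{equation} \label{eq:ann}
N\bigl(D(\La e_v/L)\bigr)\simeq \{x\in e_v\La \mid Lx=0\}.
\end{equation}
So $N(S_v)$ is spanned by the basis elements starting in $v$ which are
annihilated on the left by all arrows.

\textbf{(i):} If $\sigma_{i-1}=1$, then $\rho_{i-1}$ is such an element. If
$\sigma_{i-1}=0$, the only candidate is $\pi_i$. We have $\gamma_i\pi_i=0$, and
$\alpha_{i-1}\pi_i=\rho_{i-2}$ vanishes exactly when $\sigma_{i-2}=0$.

\textbf{(ii):} The non-trivial basis elements $x$ starting in $v$ lie on fans. We
have $b_jx=0$ if and only if $x$ starts with $a_j$, with the single exception
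that $\beta_i\gamma_i\neq 0$.
\end{proof}

For $\sigma_i=1$, let $M_i$ be the two-dimensional indecomposable module given by
the arrow $\beta_i$. It has top $S_{i+1}$ and socle $S_{c_i}$.

\begin{lem} \label{lem:E}
\quad
\begin{itemize}
\item[(i)] If $v\to w$ is a free arrow, then $S_w\subseteq E(S_v)$.
\item[(ii)] If $v=c_i$ and $\sigma_{i+1}=0$, then $S_{i+2}\subseteq E(S_v)$.
\item[(iii)] Let $v$ be a non-central vertex to which neither (i) nor (ii)
  applies. Then $E(S_v)=0$ unless both sides of $v$ are cyclic. In that case
  $E(S_v)=S_v$ when $v$ is not an apex, and $E(S_v)=M_i$ when $v=c_i$.
\item[(iv)] Let $i$ be central with $\sigma_{i-1}=0$. If $\sigma_i=0$ and
  $\sigma_{i+1}=1$, then $S_{c_{i+1}}\subseteq E(S_i)$. Otherwise $E(S_i)=0$.
\end{itemize}
\end{lem}

\begin{proof}
We compute the left module $\Ext^1(S_v,\La)=DE(S_v)$ from the projective
resolution of $S_v$. A cocycle assigns an element $x_a\in \La e_w$ to each arrow
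$a:v\to w$. The condition is that every defining relation starting in $v$ still
holds when its initial arrows $a$ are replaced by the $x_a$. The coboundaries are
the families $(xa)_a$ with $x\in \La e_v$.

For non-central $v$, this gives
\[
DE(S_v)=(Z_1\oplus Z_2)/\{(xa_1,xa_2)\mid x\in \La e_v\}.
\]
Here $Z_j=0$ if $a_j$ is missing, and $Z_j=\La e_w$ if $a_j:v\to w$ is free. If
the side is cyclic and $z$ is the arrow following $a_j$ on its 3-cycle, then
$Z_j=\{x\in \La e_w\mid xz=0\}$. From the basis we see that this is $\La a_j$,
except when $a_j=\gamma_i$ and $\sigma_{i+1}=0$. In the exceptional case it is
$\La \gamma_i+k\pi_{i+2}$.

\textbf{(i), (ii):} The module $DE(S_v)$ maps onto $Z_j/\La a_j$. This has simple
top at $w$ in case (i), and at $i+2$ in case (ii).

\textbf{(iii):} Now $Z_j=\La a_j$ for both $j$. So $DE(S_v)$ is the quotient of
$\La e_v$ by the sum of the left annihilators of $a_1$ and $a_2$. It is zero if
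one of these arrows is missing. Otherwise both sides are cyclic, and the quotient
has basis $\{e_v\}$ when $v$ is not an apex, and $\{e_v,\beta_i\}$ when $v=c_i$.

\textbf{(iv):} The only arrow starting in $i$ is $\alpha_i$, and
\[
DE(S_i)=\{x\in \La e_{i+1}\mid x\pi_{i+1}=0=x\beta_i\}/\La\alpha_i.
\]
The space $\La e_{i+1}/\La \alpha_i$ has a basis consisting of $e_{i+1}$ and the
subpaths of a fan which end with $\gamma_{i+1}$. The first condition excludes
exactly $e_{i+1}$. If $\sigma_i=1$, the second condition excludes the other
elements. If $\sigma_i=0$, they span a module generated by $\gamma_{i+1}$, which
is non-zero exactly when $\sigma_{i+1}=1$.
\end{proof}

\begin{lem} \label{lem:localclasses}
Let $\La>V$ be a step. If $S_v\in \F_V$ for a vertex $v$ at which a local move
starts, then the step is local.
\end{lem}

\begin{proof}
In the cases (L1)--(L5), Lemmas \ref{lem:N} and \ref{lem:E} give $N(S_v)=0$ and
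$E(S_v)\in \add S_v$. So $\add S_v$ is a closed class, and by minimality it equals
$\F_V$. Hence $V$ is the mutation of $\La$ at $v$.

In the case (L6) we have $v=c_i$, $N(S_v)=0$ and $E(S_v)=M_i$. Then $N(M_i)=0$ by
\eqref{eq:NE}. Since $\sigma_{i+1}=1$, we have $S_{i+1}\subseteq N(S_{i+2})$, so
$E(S_{i+1})=0$ by \eqref{eq:NE} again. Left exactness now gives
$E(M_i)=E(S_v)=M_i$. Thus the torsion-free class $\add(S_v\oplus M_i)$ is closed.
It is contained in $\F_V$, and hence equal to it. The chain
$0\subset \add S_v\subset \F_V$ corresponds to two mutations, and by
\eqref{eq:summands} these take place at $c_i$ and $i+1$.
\end{proof}

There are also steps which are not local. We will not need to determine them
completely, only to know some summands which they remove and one which they
create. When all gaps have length two, the vertex in the interior of a gap will
be called a \emph{middle} vertex.

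\begin{lem} \label{lem:nustep}
Let $\La>V$ be a $\nu$-step which is not local.
\begin{itemize}
\item[(i)] All gaps have length two, and $\F_V$ contains the simple modules at
  all apexes and all middle vertices.
\item[(ii)] For each middle vertex $i$, we have $P_i\notin \add V$ and
  $\nu P_i\in \add V$.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{(i):} Let $\Sigma$ be the set of vertices $v$ with $S_v\in \F_V$. It is
non-empty, and $N(S_v)=0$ for all $v\in \Sigma$. By Lemma
\ref{lem:localclasses}, no local move starts at a vertex in $\Sigma$.

Let $v\in \Sigma$ be a vertex in a wing, other than the apex. By Lemma
\ref{lem:N}, it has an incoming side or two cyclic sides. Since (L1) does not
apply, a free arrow starts in $v$. By Lemma \ref{lem:E}~(i), following free
arrows never leads out of $\Sigma$. The free arrows form a forest, so we
eventually reach the apex of the wing. The same argument shows that no free arrow
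starts at an apex in $\Sigma$.

Let $c_i\in \Sigma$. If $\sigma_{i+1}=1$, then one of (L2), (L3) and (L6)
applies. Here we use that if $c_i$ has an empty side, then $N(S_{c_i})=0$ forces
$\sigma_{i-1}=0$. So we must have $\sigma_{i+1}=0$, and $i+2\in \Sigma$ by Lemma
\ref{lem:E}~(ii).

Let $i\in \Sigma$ be central. By Lemma \ref{lem:N}, $\alpha_{i-1}$ is the first
arrow in a gap. Since (L4) and (L5) do not apply, this gap has length two. Then
$c_{i+1}\in \Sigma$ by Lemma \ref{lem:E}~(iv).

We have seen that $\Sigma$ contains an apex or a central vertex. Applying the
last two paragraphs alternately takes us around the central cycle and proves (i).

\textbf{(ii):} The first claim follows from (i) and \eqref{eq:summands}. The
module $I_i$ is uniserial, and $I_i/S_i$ embeds in $I_{i-1}\simeq P_{i+1}$. As
$E$ is left exact and vanishes on projectives, we get
$E(I_i)=E(S_i)\in \F_V$. Since $I_i$ has projective dimension at most one,
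$E(I_i)$ is its Auslander-Reiten translate, and
\[
\Hom(I_i,V[1])\simeq \Ext^1(I_i,H^0V)\simeq D\Hom(H^0V,E(I_i))=0.
\]
Also $\Hom(V,I_i[1])=0$, because $V\geq \nu\La$. Both $V$ and $I_i$ are two-term
complexes, so it follows that $\nu P_i=I_i$ is a summand of $V$.
\end{proof}

\begin{lem} \label{lem:thetastep}
Let $\La>V$ be a $\theta$-step which is not local. Then $P_i\notin \add V$ for
all central vertices $i$, and $\theta P_j\in \add V$ for some central vertex $j$.
\end{lem}

\begin{proof}
Define $\Sigma$ as in the previous proof. This time $E$ vanishes on $\F_V$.
Suppose that $N(S_v)=0$ for some $v\in \Sigma$. Then $\F_V=\add S_v$, so we also
have a $\nu$-step, and this contradicts Lemma \ref{lem:nustep}~(i). Hence
$N(S_v)\neq 0$ for all $v\in \Sigma$.

We claim that $\Sigma$ contains a central vertex. Assume not. For $v\in \Sigma$,
the socle of $N(S_v)$ belongs to $\F_V$. So by Lemma \ref{lem:N}~(ii), $\Sigma$
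contains the last vertex $u$ of a non-trivial fan, say the fan at $p$. Let $b_1$
be the last arrow of this fan. The second side of $u$ contains the segment
$[p-1,p]$ and contributes no arrow starting in $u$. It contributes no arrow
ending in $u$ either, since $N(S_u)\neq 0$. So this triangle is bounded by $u$
and the segments $[p-2,p-1]$ and $[p-1,p]$.

Now $N(S_u)$ is a non-zero submodule of $a_1\La$, and $a_1$ belongs to the fan at
$p-2$. Hence the last vertex of that fan is also in $\Sigma$. Repeating the
argument, we find that every boundary segment lies in a triangle with two
boundary segments. This fails for the triangles in a wall, which proves the
claim.

By Lemma \ref{lem:N}~(i), each central $i\in \Sigma$ satisfies one of the
following:
\[
\sigma_{i-1}=1 \textrm{ and } i-1\in \Sigma, \qquad \textrm{or} \qquad
\sigma_{i-1}=\sigma_{i-2}=0 \textrm{ and } i-2\in \Sigma.
\]
Going backwards around the central cycle in this way, we pass through both ends
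of every spike. It follows that all gaps have even length. Call a central vertex
\emph{even} or \emph{odd} according to its distance from the ends of its gap.
Then all even vertices are in $\Sigma$.

Let $U_i$ be the two-dimensional indecomposable module with top $S_{i-1}$ and
socle $S_i$. We show that $U_i\in \F_V$ whenever $i-1$ is odd, by moving
backwards through the gap. If $i$ is the end of the gap, then $\sigma_i=1$ and
$\sigma_{i-1}=0$. So $\pi_{i+1}\in N(S_{i+1})$, and $\pi_{i+1}\La\simeq U_i$.

Suppose next that $U_i\in \F_V$, and that $i-3$ is an odd vertex preceding $i-1$
in the same gap. Then $m\geq 5$. We have $U_i=D(\La e_i/L)$, where $L$ is
generated by $\alpha_{i-2}\alpha_{i-1}$ and $\gamma_i$. The central path $x$ of
length $m-3$ starting in $i$ satisfies $\gamma_ix=0$ and
$\alpha_{i-2}\alpha_{i-1}x=\rho_{i-3}=0$. By \eqref{eq:ann}, $N(U_i)$ contains
$x\La\simeq U_{i-2}$, as required.

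Every central vertex is thus in the support of a module in $\F_V$, and the first
claim follows from \eqref{eq:summands}. Finally, let $j$ be the last vertex of a
wall. The uniserial module $P_j\simeq I_{j-2}$ is filtered by simple modules at
even vertices and modules $U_i$ with $i-1$ odd. So $I_{j-2}\in \F_V$, and
\eqref{eq:summands} shows that $\theta P_j\simeq P_{j-2}[1]$ is a summand of $V$.
\end{proof}

We are now ready to show that the profile is a derived invariant.

\begin{proof}[Proof of Theorem \ref{theorem:profile}]
By Lemma \ref{lem:admissible}, $\La'$ is the endomorphism ring of an admissible
complex $U$. After a shift we have $\La\geq U$. By Proposition \ref{prop:chain},
it is enough to consider $\La'=\End(V)$ for a step $\La>V$. By Lemma
\ref{lem:local} we may assume that this step is not local. By Lemma
\ref{lem:types} it is a $\phi$-step, where $\phi$ is $\nu$ or $\theta$. Extend it
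to a chain of steps
\[
\La>V=V_1>V_2>\cdots>V_r=\phi\La.
\]
By Lemma \ref{lem:nustep} or Lemma \ref{lem:thetastep}, $V_1$ and $V_r$ have a
common summand $X=\phi P_i$ with $i$ central. If $\phi=\nu$, then moreover all
gaps of $\La$ have length two, and $i$ is a middle vertex. By Lemma
\ref{lem:convex}, $X$ is a summand of every $V_l$.

We prove the following by descending induction on $l$: the algebra $\End(V_l)$ is
walled with the same profile as $\La$, and $X$ corresponds to a central vertex;
if $\phi=\nu$, then all gaps have length two and $X$ corresponds to a middle
vertex. This holds for $l=r$, since $\phi$ is an autoequivalence.

Assume it for some $l\geq 2$. By Lemma \ref{lem:types}, $V_l^*>V_{l-1}^*$ is a
$\phi$-step. It starts at the walled algebra $\End(V_l)\op$, and it retains the
summand $X^*$. By Lemma \ref{lem:nustep} or Lemma \ref{lem:thetastep}, it must
therefore be local. Now Lemma \ref{lem:local}, applied to $\End(V_l)\op$, gives
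the statement for $l-1$. The case $l=1$ proves the theorem.
\end{proof}

To finish the classification, we recall the result of \cite{bhl2}.

\begin{theorem}[Bastian, Holm, Ladkani \cite{bhl2}] \label{theorem:bhl}
Every cluster-tilted algebra of type $D_n$, where $n\geq 4$, is derived
equivalent to one of the following standard forms:
\begin{itemize}
\item[(a)] a path algebra of type $D_n$;
\item[(b)] one algebra of type II for each $s,t\geq 0$ with $s+2t=n-4$;
\item[(c)] one algebra of type III for each $s,t\geq 0$ with $s+2t=n-4$;
\item[(d$_1$)] for odd $n$, the algebra of type IV without spikes;
\item[(d$_2$)] one algebra of type IV with all gaps of length zero for each
  $m\geq 3$ and $s,t\geq 0$ with $2m+s+2t=n$;
\item[(d$_3$)] for $n>4$, one algebra of type IV for each $b\geq 0$ and each
  non-empty sequence $((s_1,t_1),\ldots,(s_q,t_q))$ of pairs of non-negative
  integers, taken up to rotation, such that
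  \[
  n=4q+2b+\sum_{j=1}^q(s_j+2t_j).
  \]
  It has $q$ gaps of length two and $b$ gaps of length zero, and the wings in
  its $j$th block contain $s_j$ free arrows and $t_j$ 3-cycles.
\end{itemize}
Two different standard forms, neither of which is in the class (d$_3$), are not
derived equivalent.
\end{theorem}

\begin{theorem} \label{theorem:classification}
Every cluster-tilted algebra of type $D_n$ is derived equivalent to exactly one
of the standard forms. Two walled algebras are derived equivalent if and only if
they have the same number of vertices and the same profile.
\end{theorem}

\begin{proof}
For $n=4$, the class (d$_3$) is empty and there is only one walled algebra, so
assume $n>4$. Then the walled standard forms are exactly those in (d$_3$). The
profile of such a form is its sequence $((s_1,t_1),\ldots,(s_q,t_q))$, and this
sequence determines $b$. By Theorem \ref{theorem:profile}, a form in (d$_3$) is
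therefore not derived equivalent to any other standard form. Together with
Theorem \ref{theorem:bhl}, this proves the first claim. The two theorems also
show that a walled algebra is derived equivalent to the form in (d$_3$) with the
same profile, which gives the second claim.
\end{proof}

\begin{cor}
For every $n\geq 15$ there is a cluster-tilted algebra of type $D_n$ which is not
derived equivalent to its opposite algebra.
\end{cor}

\begin{proof}
Take the standard form with $b=0$ and profile $((0,0),(1,0),(n-13,0))$. The three
pairs are different, so the reversed sequence is not a rotation of this one.
\end{proof}

\begin{rem}
By Corollary \ref{cor:clustertilted}, cluster-tilted algebras of different Dynkin
types are never derived equivalent, and none of them is derived equivalent to a
representation-infinite cluster-tilted algebra. So Theorem
\ref{theorem:classification}, together with \cite{bv} and \cite{bhl1}, completes
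the derived equivalence classification of representation-finite cluster-tilted
algebras.
\end{rem}

\end{document}
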